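\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\title{Local-global compatibility over function fields by pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Map}{Map}
\newcommand{\GLC}{\mathrm{GLC}}
\newcommand{\LLC}{\mathrm{LLC}^{\mathrm{ss}}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Hecke}{\mathrm{Hecke}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Div}{\mathrm{Div}^1}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fr}{\mathrm{Fr}}
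\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LG}{{}^LG}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Oin}{\Omega^{\mathrm{in}}}
\newcommand{\Oout}{\Omega^{\mathrm{out}}}

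\begin{document}

\begin{abstract}
We give a short proof of Li-Huerta's theorem that the global $L$-parameters of V. Lafforgue restrict, up to semisimplification, to the local $L$-parameters of Fargues--Scholze. A clutching construction maps local shtukas to global shtukas, and we pull cohomology classes back along this map. In this direction the comparison needs neither \'etaleness nor a fiber product description, and it uses no integral models of local shtuka spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $F$ be a global field of characteristic $p>0$, let $G$ be a connected reductive group over $F$, and fix a prime $\ell\neq p$. The cohomology of shtukas has produced both global and local $L$-parameters over $\Qlb$. V. Lafforgue \cite{Laf18} attaches a parameter $\GLC_G(\Pi)$ over $F$ to each cuspidal automorphic representation $\Pi$ of $G(\bA_F)$. At each place $v$, Fargues--Scholze \cite{FS21} attach a semisimple parameter $\LLC_{G_{F_v}}(\pi)$ over $F_v$ to each irreducible smooth representation $\pi$ of $G(F_v)$. We give a short proof of the following theorem of Li-Huerta \cite[Theorem A]{LH23}.

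\begin{thmA}
For every place $v$ of $F$ and every cuspidal automorphic representation $\Pi$ of $G(\bA_F)$, we have
\[
\GLC_G(\Pi)|_{W_{F_v}}^{\mathrm{ss}}=\LLC_{G_{F_v}}(\Pi_v).
\]
\end{thmA}

Both sides are defined using excursion data $(I,V,x,\xi,\gamma_\bullet)$. Such a datum gives an operator $S_{I,V,x,\xi,\gamma_\bullet}$ on automorphic forms. When $\gamma_\bullet$ lies in $W_{F_v}^I$, it also gives an element $\fz_{I,V,x,\xi,\gamma_\bullet}$ of the Bernstein center of $G(F_v)$. As in \cite{LH23}, Theorem A comes from an identity between the two. The level $N$, the central lattice $\Xi$, and the coefficient field $E$ are as in the notation below.

\begin{thmB}
If $\gamma_\bullet$ lies in $W_{F_v}^I$, then $S_{I,V,x,\xi,\gamma_\bullet}$ and $\fz_{I,V,x,\xi,\gamma_\bullet}$ induce the same endomorphism of $C_c(\Bun_{G,N}(\Fq)/\Xi,E)$.
\end{thmB}

\begin{rems*}\hfill
\begin{enumerate}[(1)]
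\item There is no restriction on $G$, $p$, or $v$. Because $\fz_{I,V,x,\xi,\gamma_\bullet}$ is integral, Theorem B can be reduced modulo $\ell$, so it also gives Theorem A for the $\ov{\mathbb{F}}_\ell$-valued parameters of \cite[\S13]{Laf18}.
\item The applications in \cite[\S7]{LH23}, such as the agreement of the Genestier--Lafforgue and Fargues--Scholze correspondences, are deduced there from Theorem A. We do not repeat these deductions.
\end{enumerate}
\end{rems*}

We know of two earlier proofs of Theorem A, both due to Li-Huerta. The first \cite{LH23} follows a strategy that originates with Deligne \cite{Del73}. Extending work of Arasteh Rad--Hartl \cite{AH21}, it constructs a uniformization morphism $\Theta$ from local shtukas to global shtukas, and it pushes homology classes forward along $\Theta$. To do so, it shows that $\Theta$ is \'etale. This takes a representability theorem for formal moduli of local shtukas, and then relative $z$-adic Hodge theory to identify their generic fibers. The second proof \cite[\S5]{LH26} derives Theorem A from a formula for the entire compactly supported cohomology of global shtukas. That formula rests on a function field analogue of Igusa stacks, a fiber product theorem for it, and a comparison between motivic and $\ell$-adic sheaves. Both papers establish geometric results that we neither use nor recover.

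Let us describe our argument. The main observation is that one can move classes in the opposite direction. A compactly supported class is in particular an ordinary class, and ordinary classes pull back along \emph{any} morphism. For trivial $V$, this sends an automorphic form $f$ to the function $g\mapsto f(yg)$ on $G(F_v)$, where $y$ is a base point. Since $y$ can vary, nothing is lost. Moreover, the ordinary cohomology of local shtukas is still computed by a Hecke operator of Fargues--Scholze. One applies it to the $*$-pushforward of the constant sheaf from the trivial bundle, in place of a compact induction.

So $\Theta$ only has to exist, and it can be written down directly. At infinite level, a local shtuka is a Frobenius-invariant meromorphic $G$-valued function $g$ on the punctured disk around $v$. We use $g$ as a clutching function on the analytified curve. This makes sense unless one leg is a nontrivial Frobenius translate of another. We discard that locus, which is harmless because its complement is connected and the relevant sheaves are constant.

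Several ingredients are borrowed. The plan of comparing excursion operators through a morphism $\Theta$ that respects partial Frobenii is from \cite{LH23}. Gluing on the analytified curve and then applying GAGA is the method of \cite[Theorems D and H]{LH26}; we need only a small part of it, which we prove. Lemma \ref{ss:hecke} is a dual form of a computation in \cite[\S IX.3]{FS21}. Like both earlier proofs, we use a theorem of Xue \cite{Xue20} to define the global Weil group action.

\subsection*{Outline}
In \S\ref{s:recollections}, we state what we need about the two kinds of excursion operators. In \S\ref{s:local}, we express the ordinary cohomology of local shtukas through Hecke operators. In \S\ref{s:clutching}, we construct $\Theta$. In \S\ref{s:compatibility}, we prove Theorem B and Theorem A.

\subsection*{Notation}
Let $C$ be the smooth proper geometrically connected curve over $\Fq$ with function field $F$. Fix a place $v$ and a uniformizer $z\in F$ at $v$. Embed an algebraic closure $\ov F$ of $F$ into a completed algebraic closure $\bC_v$ of $F_v$. Write $k$ for $\ov{\mathbb{F}}_q\subseteq\ov F$, and write $\ov\eta$ for $\Spec\ov F$. If $\gamma\in W_F$ induces $a\mapsto a^{q^d}$ on $k$, its \emph{twisted action} on $\ov F$ is the $k$-linear automorphism $a\mapsto\gamma(a)^{q^{-d}}$. The same formula defines the twisted action of $W_{F_v}$ on $\bC_v$.

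Extend $G$ to a parahoric group scheme over $C$ as in \cite[\S12]{Laf18}. Let $N\subseteq C$ be a finite subscheme containing $v$ and all points where $G$ is not reductive, and set $U=C\ssm N$. Write $n$ for the multiplicity of $v$ in $N$, and write $K$ for the kernel of $G(\cO_v)\to G(\cO_v/z^n)$. Let $\Xi$ be a discrete torsion-free cocompact subgroup of $Z_G(F)\backslash Z_G(\bA_F)$.

Let $E$ be a finite extension of $\mathbb{Q}_\ell(\sqrt q)$, which we enlarge when convenient. Let $\LG$ be the finite Galois form of the $L$-group over $\cO_E$. Set $\Lambda=\cO_E/\ell^m$ for a positive integer $m$.

Perfectoid spaces live over $k$, and $*$ denotes $\Spd k$. Products of v-stacks and powers of $\ov\eta$ are over $k$, and other products are over $\Fq$. For a stack $Z$ over $\Fq$, write $Z^\Diamond$ for the v-stackification of $\Spa(R,R^+)\mapsto Z(R)$. \'Etale complexes of $\Lambda$-modules on $Z$ pull back to $Z^\Diamond$. This commutes with pullbacks, tensor products, and $!$-pushforwards along separated finite type maps of schemes \cite[\S27]{Sch17}. Operations on sheaves are derived. We tacitly replace ind-stacks of modifications by bounded closed substacks supporting the sheaves at hand.

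Each of the two correspondences depends on an orientation convention for modifications, and reversing it composes the correspondence with the Chevalley involution. As in \cite{LH23}, the two are normalized alike. In a modification $\sE\dra\sE'$ the reference bundle is always $\sE'$, and we use the same $\sqrt q$ throughout.

\section{Recollections on excursion operators}\label{s:recollections}
This section states the results of V. Lafforgue, Xue, and Fargues--Scholze that enter into the definition of the two correspondences. We then check that the two versions of geometric Satake match.

\subsection{}\label{ss:data}
Let $W$ be $W_F$ or $W_{F_v}$. An \emph{excursion datum} consists of a nonempty finite set $I$, a representation $V$ of $(\LG)^I$ on a finite free $\cO_E$-module, maps $x:\one\to V$ and $\xi:V\to\one$ that are linear for the diagonal copy of $\wh G$, and an element $\gamma_\bullet$ of $W^I$. Let $\sigma:W\to\LG(\Qlb)$ be an $L$-parameter. As $E$ and the datum vary, the numbers $\xi(\sigma(\gamma_\bullet)x)$ depend only on $\sigma^{\mathrm{ss}}$, and they determine it up to $\wh G(\Qlb)$-conjugacy \cite[Proposition 11.7]{Laf18}, \cite[Proposition VIII.3.8]{FS21}.

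The operators below are additive in $V$ and bilinear in $(x,\xi)$, and $V[1/\ell]$ is a sum of exterior tensor products when $E$ is large. \emph{We therefore assume from now on that $V=\boxtimes_{i\in I}V_i$.} Write $V_\Delta$ for the representation $\bigotimes_{i\in I}V_i$ of $\LG$. We omit $I$ from the notation when it is a singleton.

\subsection{}\label{ss:global}
We begin with the global objects, following \cite[\S\S1--4, \S\S12--13]{Laf18}. Let $R$ be an $\Fq$-algebra, and write $\tau$ for the endomorphism $\mathrm{id}\times\Frob_R$ of $C_R$. For \emph{legs} $\zeta=(\zeta_i)_{i\in I}$ in $U(R)^I$, write $\Gamma_{\zeta_i}\subseteq C_R$ for the graph of $\zeta_i$, and set $\Gamma_\zeta=\sum_i\Gamma_{\zeta_i}$. A \emph{modification} $\sE\dra\sE'$ at a divisor is an isomorphism of $G$-bundles away from the divisor that is meromorphic along it.

Write $\Hk^I\to U^I$ for the stack of modifications at $\Gamma_\zeta$ of $G$-bundles on the completion of $C_R$ along $\Gamma_\zeta$. Geometric Satake \cite{MV07}, \cite[Th\'eor\`eme 12.16]{Laf18} provides a complex of $\cO_E$-sheaves $\cS_V$ on $\Hk^I$. Write $\Sht^I$ for the stack parametrizing
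\begin{enumerate}[i)]
\item legs $\zeta$, a $G$-bundle $\sP$ on $C_R$, and a modification $\phi:\sP\dra{}^\tau\sP$ at $\Gamma_\zeta$,
\item a trivialization $\psi$ of $\sP|_{N_R}$ such that ${}^\tau\psi\circ\phi=\psi$.
\end{enumerate}
Completing $\phi$ along $\Gamma_\zeta$ gives a map $\Sht^I\to\Hk^I$, and the pullback of $\cS_V$ descends to a complex $\cF_V$ on $\Sht^I/\Xi$. Its support is a separated Deligne--Mumford stack that is locally of finite type \cite[Theorem 3.15]{AH21}. The stabilizers are $p$-groups, since an automorphism that is trivial along $N\neq\varnothing$ is unipotent.

Write $\fp:\Sht^I/\Xi\to U^I$ for the structure map. Set $\cH_V=R^0\fp_!\cF_V$, viewed as the inductive system of constructible $\cO_E$-sheaves given by open substacks of finite type. Write $H_V$ for its stalk at the diagonal point $\Delta(\ov\eta)$. Restriction to the diagonal identifies $H_V$ with $H_{V_\Delta}$. A $\wh G$-linear map between representations of $\LG$ induces a map of Satake sheaves over a finite \'etale cover of $U$, so $H_{V_\Delta}$ is functorial for such maps. Finally,
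\[
H_\one=C_c(\Bun_{G,N}(\Fq)/\Xi,\cO_E),
\]
where $\Bun_{G,N}(\Fq)$ is the groupoid of $G$-bundles on $C$ trivialized along $N$.

\subsection{}\label{ss:xue}
Write $\varphi_i$ for the endomorphism of $U^I$ that applies Frobenius to the $i$-th leg. The \emph{partial Frobenii} are commuting isomorphisms $\mathsf{F}_i:\varphi_i^*\cH_V\to\cH_V$. We only need their description over the open set where $\zeta$ and $\varphi_i\zeta$ each have pairwise disjoint legs. There $\phi$ factors uniquely as
\[
\sP\overset{\phi'}{\dra}\sP'\overset{\phi''}{\dra}{}^\tau\sP,
\]
where $\phi'$ is a modification at $\Gamma_{\zeta_i}$ and $\phi''$ is a modification at the other legs. Set $\Fr_i(\sP,\phi)=(\sP',{}^\tau\phi'\circ\phi'')$, with the induced level structure. For disjoint legs, $\Hk^I$ is a product of copies of $\Hk$, and $\cS_V=\boxtimes_i\cS_{V_i}$. The map $\Fr_i$ lies over the absolute Frobenius of the $i$-th copy. Hence the canonical isomorphism $\Frob^*\cS_{V_i}\cong\cS_{V_i}$ gives $\Fr_i^*\cF_V\cong\cF_V$, and $\mathsf{F}_i$ is pullback along $\Fr_i$ \cite[\S\S3--4]{Laf18}.

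Write $\wt H_V$ for the module of sections of $\cH_V$ over $\ov\eta^I$, that is, the colimit of the sections of its constructible terms. The twisted action of an element of $W_F^I$ on $\ov\eta^I$ lies over a product of powers of the $\varphi_i$, which are invertible after perfection. Together with the $\mathsf{F}_i$, it therefore defines an action of $W_F^I$ on $\wt H_V$.

\begin{thm*}[{Xue \cite[\S1 and \S6]{Xue20}}]
The pullback of $\cH_V[1/\ell]$ to $\ov\eta^I$ is constant. In particular, the restriction map $\wt H_V\to H_V$, $s\mapsto s|_\Delta$, is bijective after inverting $\ell$.
\end{thm*}

Thus $W_F^I$ acts on $H_V[1/\ell]$. The \emph{global excursion operator} $S_{I,V,x,\xi,\gamma_\bullet}$ is the endomorphism $\xi\circ\gamma_\bullet\circ x$ of $H_\one[1/\ell]$. On cusp forms, it is the operator of V. Lafforgue; see \cite[\S3]{Xue18}.

\subsection{}\label{ss:legs}
Next, we turn to the local objects. For an affinoid perfectoid space $S=\Spa(R,R^+)$, set
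\[
\bD_S=\Spa\cO_v\times_{\Fq}S,\qquad Y_S=\bD_S\ssm\{z=0\},\qquad X_S=Y_S/\tau^\bZ.
\]
Then $\bD_S$ is a union of $\deg v$ open unit disks, which $\tau=\mathrm{id}\times\Frob_S$ permutes cyclically. So $X_S$ is the Fargues--Fontaine curve for $F_v$.

Write $B$ for the v-sheaf of continuous $\Fq$-algebra maps $\zeta:F_v\to R$, and write $\varphi$ for its automorphism $\zeta\mapsto\zeta^q$. The graph $\Gamma_\zeta$ is a Cartier divisor on $Y_S$, and $\tau^{-1}(\Gamma_\zeta)=\Gamma_{\varphi\zeta}$. The space of degree $1$ divisors on $X_S$ is $\Div=B/\varphi^\bZ$. Under the twisted action, $\wt B=\Spd\bC_v$ is a $\ul{W_{F_v}}$-torsor over $\Div$ \cite[\S IV.7]{FS21}.

We will use two open subsheaves $B^I_{\circ\circ}\subseteq B^I_\circ$ of $B^I$:
\begin{enumerate}[a)]
\item $B^I_\circ$ is the locus where $\zeta_i\neq\varphi^d\zeta_{i'}$ for all $i$ and $i'$ in $I$ and all $d\neq0$. It contains the diagonal.
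\item $B^I_{\circ\circ}$ is the locus where, in addition, $\zeta_i\neq\zeta_{i'}$ for $i\neq i'$. It is nonempty, and it is stable under each $\varphi_i^{\pm1}$.
\end{enumerate}
These are open because $\zeta_i=\varphi^d\zeta_{i'}$ forces $|\zeta_i(z)|=|\zeta_{i'}(z)|^{q^d}$, so locally only finitely many $d$ matter. Write $\wt B^I_\circ$ and $\wt B^I_{\circ\circ}$ for their preimages in $\wt B^I$.

\subsection{}\label{ss:FS}
Write $\Bun^\loc$ for the stack of $G$-bundles on $X_S$. Write $\Hecke^I$ for the stack parametrizing a point $(D_i)_{i\in I}$ of $(\Div)^I$ and a modification $\sE\dra\sE'$ at $\sum_iD_i$ of $G$-bundles on $X_S$. Write $\Hk^{\loc,I}$ for the variant where $X_S$ is replaced by its completion along $\sum_iD_i$. Let
\[
h,h':\Hecke^I\to\Bun^\loc\times(\Div)^I
\]
remember $\sE$ and $\sE'$, respectively, and let $\pr$ be the projection to $\Bun^\loc$. Geometric Satake \cite[Theorem VI.11.1]{FS21} provides a complex of $\Lambda$-sheaves $\cS^\loc_V$ on $\Hk^{\loc,I}$, and we use the same symbol for its pullbacks. On $\Hecke^I$, it is universally locally acyclic for $h'$, and its support is proper for $h$. Since $\Lambda$ is torsion, the Hecke operator of \cite[\S IX.2]{FS21} is
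\[
T_V(A)=h_*(h'^*\pr^*A\otimes\cS^\loc_V).
\]
The trivial bundle defines an open substack $[*/\ul{G(F_v)}]$ of $\Bun^\loc$, and sheaves on it are smooth representations of $G(F_v)$ \cite[Theorems III.2.4 and V.1.1]{FS21}.

\begin{thm*}[{Fargues--Scholze \cite[Corollary IX.2.3, Theorem VIII.4.1, \S\S IX.4--5]{FS21}}]
Let $A$ be an object of $D_{\text{\rm \'et}}(\Bun^\loc,\Lambda)$.
\begin{enumerate}[a)]
\item The object $T_V(A)$ descends canonically to $\Bun^\loc\times[*/\ul{W_{F_v}^I}]$, so it may be viewed as a complex on $\Bun^\loc$ with a continuous action of $W_{F_v}^I$. Restriction to the diagonal identifies this complex with $T_{V_\Delta}(A)$, which is functorial for $\wh G$-linear maps.
\item For $\gamma_\bullet$ in $W_{F_v}^I$, the endomorphism $\xi\circ\gamma_\bullet\circ x$ of $A=T_\one(A)$ acts on the cohomology sheaves of $A|_{[*/\ul{G(F_v)}]}$ by an element $\fz_{I,V,x,\xi,\gamma_\bullet}$ of the Bernstein center of $G(F_v)$ over $\cO_E$ that is independent of $A$ and $m$. This element acts on an irreducible smooth $\Qlb$-representation $\pi$ by $\xi(\sigma(\gamma_\bullet)x)$, where $\sigma=\LLC_{G_{F_v}}(\pi)$.
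\end{enumerate}
\end{thm*}

In \cite{FS21}, the element in b) is defined using those $A$ that are extended by zero from $[*/\ul{G(F_v)}]$. The statement for all $A$ follows because $\xi\circ\gamma_\bullet\circ x$ is natural in $A$.

\subsection{}\label{ss:satake}
For $\zeta$ in $B^I_\circ(S)$, the completions of $C_R$, $Y_S$, and $X_S$ along the divisors defined by $\zeta$ coincide. Hence $(\Hk^I)^\Diamond$ and $\Hk^{\loc,I}$ have the same pullback to $B^I_\circ$. The following comparison is also used in \cite[\S6]{LH23}. We include a proof in order to keep track of the identification of dual groups.

\begin{prop*}
After enlarging $E$, there are isomorphisms $(\cS_V\otimes\Lambda)^\Diamond\cong\cS_V^\loc$ over $B^I_\circ$, for all $m$, $I$, and $V$, with the following properties.
\begin{enumerate}[a)]
\item For one leg, they are natural for $\wh G$-linear maps and equal the identity for $V=\one$. They carry the canonical isomorphism $\Frob^*\cS_V\cong\cS_V$ to the descent datum of $\cS^\loc_V$ along $B\to\Div$.
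\item On the diagonal, they restrict to the isomorphism for $V_\Delta$.
\item On $B^I_{\circ\circ}$, they restrict to the exterior product of the isomorphisms for the $V_i$.
\end{enumerate}
\end{prop*}

\begin{proof}
First take one leg, and treat all $m$ at once. The deck transformation of $\Hk^\loc|_B\to\Hk^\loc$ is pullback by $\tau$, so it is induced by the absolute Frobenius of $\Hk$. Thus $\Frob^*\cS_V\cong\cS_V$ descends $\cS_V^\Diamond$ to a complex $\Phi(V)$ on $\Hk^\loc$.

Both Satake equivalences match
\begin{enumerate}[i)]
\item the tensor product with convolution,
\item the underlying module of a representation, along with its Weil group action, with the functor $\bigoplus_dH^d(\Gr,-)(d/2)$, whose tensor structure is the unique extension of the K\"unneth isomorphism from the locus of disjoint legs,
\item the weight spaces for the maximal torus $\wh T\subseteq\wh G$ with the compactly supported cohomology of semi-infinite orbits.
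\end{enumerate}
These structures are built from pullbacks, tensor products, and $!$-pushforwards, so $(-)^\Diamond$ preserves them. Universal local acyclicity and flat perversity are detected by the cohomology in iii) \cite[Propositions VI.6.4 and VI.7.7]{FS21}, so $\Phi(V)$ lies in the Satake category of Fargues--Scholze. By Tannakian duality, $\Phi$ corresponds to restriction along a homomorphism $\alpha:\wh G\rtimes W_{F_v}\to\LG$. By ii) and iii), $\alpha$ agrees with the standard homomorphism on $\wh T\rtimes W_{F_v}$.

An endomorphism of $\wh G$ that fixes $\wh T$ pointwise is conjugation by a unique element of $\wh T_{\mathrm{ad}}(\cO_E)$. For $\alpha|_{\wh G}$, this element is $W_{F_v}$-invariant. Since $W_{F_v}$ permutes the fundamental coweights, it is a product of values of invariant cocharacters of $\wh T_{\mathrm{ad}}$, and each of these cocharacters has a multiple in the coroot lattice. After adjoining roots to $E$, the element therefore lifts to an invariant $t$ in $\wh T(\cO_E)$. Then $\alpha$ is the $t$-conjugate of the standard homomorphism, and the action of $t$ gives a monoidal isomorphism $\Phi(V)\cong\cS^\loc_V$ satisfying a).

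For general $I$, choose an ordering of $I$. In both theories, the sheaf for $V$ is the convolution of the sheaves for the $V_i$, and the two convolution diagrams agree over $B^I_\circ$. So we can convolve the isomorphisms just constructed. Now c) is clear, and b) holds because they are monoidal.
\end{proof}

\section{Cohomology of local shtukas}\label{s:local}
In this section, we choose the sheaf on $\Bun^\loc$ to which the Hecke operators will be applied. We then show that ordinary cohomology classes on the moduli of local shtukas give sections of the result.

\subsection{}\label{ss:A}
Write $j:*\to\Bun^\loc$ for the point given by the trivial bundle, and also for its product with $(\Div)^I$. Set
\[
A=j_*\Lambda,\qquad\cL_V=\cH^0(j^*T_V(A)).
\]
By Theorem \ref{ss:FS}.a), the sheaf $\cL_V$ on $(\Div)^I$ is associated with a smooth representation $L_V$ of $W_{F_v}^I$. In particular, its pullback to $\wt B^I$ is constant with value $L_V$.

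The right adjoint of the forgetful functor on smooth representations is smooth induction from the trivial subgroup, which is exact. So the restriction of $A$ to $[*/\ul{G(F_v)}]$ is
\[
L_\one=\bigcup_{K'}\Map(G(F_v)/K',\Lambda),
\]
where $K'$ runs over compact open subgroups and $G(F_v)$ acts by right translation. Theorem \ref{ss:FS}.b) now gives
\begin{equation}\label{eqn:localexcursion}
\xi\circ\gamma_\bullet\circ x=\fz_{I,V,x,\xi,\gamma_\bullet}\quad\text{on }L_\one.
\end{equation}

\subsection{}\label{ss:hecke}
Write $j':\Gr^I\to\Hecke^I$ for the base change of $j$ along $h'$, so that $\Gr^I$ parametrizes modifications whose target is the trivial bundle. Set $\beta=h\circ j'$. Pulling back along $j'$ and applying the counit $j^*A\to\Lambda$ gives a map $T_V(A)\to\beta_*\cS^\loc_V$.

\begin{lem*}
This map is an isomorphism.
\end{lem*}

\begin{proof}
Since $(\Div)^I$ is cohomologically smooth over $*$, smooth base change \cite[Proposition 23.16]{Sch17} gives $\pr^*A=j_*\Lambda$. Because $\cS^\loc_V$ is universally locally acyclic for $h'$, so is its relative Verdier dual $\mathcal{D}$, and
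\[
h'^*(-)\otimes\cS^\loc_V\cong\mathscr{H}\!om(\mathcal{D},h'^!(-)),
\]
compatibly with any base change \cite[Propositions IV.2.15 and IV.2.19, Corollary IV.2.25]{FS21}. The right-hand side commutes with $*$-pushforward in the base, because its left adjoint $h'_!(\mathcal{D}\otimes-)$ commutes with pullback. Hence $h'^*j_*\Lambda\otimes\cS^\loc_V\to j'_*\cS^\loc_V$ is an isomorphism. Now apply $h_*$.
\end{proof}

\subsection{}\label{ss:M}
Write $\cM^I\to(\Div)^I$ for the v-sheaf of modifications $g$ from the trivial $G$-bundle on $X_S$ to itself. This is the moduli of local shtukas at infinite level, in the form given by the Fargues--Fontaine curve; compare \cite[Lecture 23]{SW20}. The group $\ul K$ acts by $g\mapsto g\kappa$, and $\cM^I_K=\cM^I/\ul K$ is the base change of $\beta$ along the \'etale map $[*/\ul K]\to\Bun^\loc$.

For $Z$ \'etale over $(\Div)^I$, Lemma \ref{ss:hecke} and pullback along $*\to[*/\ul K]$ therefore give a map
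\begin{equation}\label{eqn:rho}
\rho:H^0(\cM^I_K|_Z,\cS^\loc_V)\xleftarrow{\ \sim\ }H^0([*/\ul K]\times Z,T_V(A))\longrightarrow\cL_V(Z).
\end{equation}
Both arrows are defined by pulling back classes. So $\rho$ is natural in $Z$ and in the sheaf $\cS^\loc_V$, and it commutes with restriction to the diagonal. For $V=\one$, the support of $\cS^\loc_V$ in $\cM_K$ is $G(F_v)/K\times\Div$, and $\rho$ sends a function on $G(F_v)/K$ to the same function viewed in $L_\one$.

\section{Clutching global shtukas}\label{s:clutching}
Our goal in this section is to map $\cM^I_K$ to the moduli of global shtukas. We glue bundles on the analytified curve, so we first check that such bundles are algebraic.

\subsection{}\label{ss:gaga}
Let $S=\Spa(R,R^+)$ be affinoid perfectoid, with pseudouniformizer $\varpi$. The analytification $C_S$ of $C_R$ is glued from the adic spectra of the rings $R\wh\otimes P=(R^+\otimes_{\Fq}P)^\wedge_\varpi[1/\varpi]$, where $\Spec P$ runs over affine open subschemes of $C$. Since $P$ is smooth, it is a direct summand of its perfection, so $R\wh\otimes P$ is sousperfectoid \cite[\S6.3]{SW20}. Vector bundles on these charts are thus finite projective modules \cite[Theorem 2.7.7]{KL15}. All of our vector bundles have constant rank.

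The next lemma is a special case of \cite[Theorem H]{LH26}. For curves, the classical argument with Cartan's lemma on matrices suffices; compare \cite[\S2.7]{KL15}.

\begin{lem*}
Analytification is an equivalence from vector bundles on $C_R$ to vector bundles on $C_S$, and its inverse is exact.
\end{lem*}

\begin{proof}
Choose a finite map $t:C\to\mathbb{P}^1$, and write $\sO(1)$ for the pullback of $\sO(\infty)$. The analytic \v{C}ech complex of $\sO(d)$ is obtained from its \v{C}ech complex on $C$ by applying $R\wh\otimes_{\Fq}-$, so $\sO(d)$ has the same sections on $C_R$ and $C_S$. Any vector bundle on $C_R$ is the kernel of a map $\sO(d)^a\to\sO(d')^b$ obtained by dualizing a presentation of its dual, and this description survives analytification. Full faithfulness follows.

Let $\sV$ be a vector bundle of rank $r$ on $C_S$. We claim that finitely many global sections generate $\sV(d)$ for large $d$. Write $M_+$, $M_-$, and $M_0$ for the sections of $\sV$ over $|t|\leq1$, $|t|\geq1$, and $|t|=1$. Choose finite column vectors $e_+$ and $e_-$ of generators for $M_+$ over $R\langle t\rangle$ and $M_-$ over $R\langle t^{-1}\rangle$. Both generate $M_0$ over $R\langle t^{\pm1}\rangle$, so $e_+=ae_-$ and $e_-=be_+$ for matrices $a$ and $b$ over this ring. Choose a matrix $a'$ of Laurent polynomials such that $c=(a'-a)b$ has Gauss norm less than $1$. Then $a'e_-=(1+c)e_+$.

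Write $[-]_-$ for the part of a Laurent series with negative exponents. By the contraction principle, the equation $w=-[(1+w)c]_-$ has a solution of norm less than $1$. The matrix $u=(1+w)(1+c)$ satisfies $[u]_-=0$ and $\|u-1\|<1$, so it is invertible over $R\langle t\rangle$. Therefore the entries of
\[
ue_+=(1+w)a'e_-
\]
generate $M_+$ and lie in $t^dM_-$ for large $d$. So they are global sections of $\sV(d)$. Exchanging the two disks proves the claim.

Applying the claim twice presents $\sV$ as the cokernel of a map between sums of the $\sO(d)$. This map is algebraic; let $\sV'$ be its cokernel on $C_R$. The $(r-1)$-st Fitting ideal of $\sV'$ vanishes, because $R\otimes P\to R\wh\otimes P$ is injective. Next, every closed point of $C_R$ lies in the image of $C_S$. Indeed, by properness it lies over a maximal ideal of $R$. That ideal is the support of a point of $S$ \cite[Lemma 1.4]{Hub94}, and the closed point lifts to a classical point of the analytic curve over the completed residue field. Hence $\sV'$ has rank $r$ at all closed points, so its $r$-th Fitting ideal is the unit ideal. Thus $\sV'$ is a vector bundle with analytification $\sV$.

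Finally, a three-term complex of vector bundles on $C_R$ is short exact as soon as its fibers at closed points are. This shows that the inverse is exact.
\end{proof}

Recall that $G$-bundles on $C_R$ are equivalent to exact tensor functors, linear over vector bundles on $C$, from representations of $G$ on vector bundles over $C$ to vector bundles on $C_R$ \cite{Bro13}. We use the same description to define $G$-bundles on open subspaces of $C_S$. By the lemma, $G$-bundles on $C_R$ and $C_S$ are equivalent. So are their modifications at $\Gamma_\zeta$, since in each representation a modification is a map $\sV\to\sV'(e\Gamma_\zeta)$ for some $e$. As $N_R$ and the thickenings of $\Gamma_\zeta$ are finite over $R$, restrictions to them can be computed on either side.

\subsection{}\label{ss:clutch}
Fix a point $y=(\sP_0,\psi_0)$ of $\Bun_{G,N}(\Fq)$. Since $G$ is smooth, $\psi_0|_{nv}$ lifts to a trivialization of $\sP_0$ over $\cO_v$, which we also fix. For $g$ in $G(F_v)$, write $yg$ for the point of $\Bun_{G,N}(\Fq)$ obtained by gluing the trivial bundle on $\Spec\cO_v$ to $\sP_0|_{C\ssm v}$ along $g$. In adelic terms, this is right translation by $g$.

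We now do the same for a meromorphic $g$. Let $(\zeta,g)$ be an $S$-point of $\cM^I|_{B^I_\circ}$. View $\bD_S$ as the open tube around $v_S=v\times S$ in $C_S$, and set
\[
\Oin_\zeta=\bD_S\ssm\bigcup_{i\in I,\,d<0}\Gamma_{\varphi^d\zeta_i},\qquad
\Oout_\zeta=(C_S\ssm v_S)\ssm\bigcup_{i\in I,\,d\geq0}\Gamma_{\varphi^d\zeta_i}.
\]
On $\Gamma_{\varphi^d\zeta_i}$ we have $|z|=|\zeta_i(z)|^{q^d}$, and $\zeta_i(z)$ is a pseudouniformizer of $R$. So the first union is locally finite in $\bD_S$, and the second is locally finite in $C_S\ssm v_S$. Hence $\Oin_\zeta$ and $\Oout_\zeta$ are open. The two unions are disjoint because $\zeta$ lies in $B^I_\circ$, so $\Oin_\zeta$ and $\Oout_\zeta$ cover $C_S$.

The intersection $\Oin_\zeta\cap\Oout_\zeta$ is the preimage in $Y_S$ of the complement of the legs in $X_S$. On it, $g$ is a $\tau$-invariant isomorphism from the trivial bundle to $\sP_0$, where we use our trivialization of $\sP_0$ over $\cO_v$. Write $\sP(\zeta,g)$ for the $G$-bundle on $C_S$ obtained by gluing the trivial bundle on $\Oin_\zeta$ to $\sP_0|_{\Oout_\zeta}$ along $g$.

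\begin{prop*}
The assignment $(\zeta,g)\mapsto\sP(\zeta,g)$ defines a morphism
\[
\Theta:\cM^I_K|_{B^I_\circ}\longrightarrow(\Sht^I)^\Diamond
\]
over $(\Hk^I)^\Diamond$ with the following properties.
\begin{enumerate}[a)]
\item For $g$ in $G(F_v)$, the shtuka $\Theta(\zeta,g)$ is the constant shtuka given by $yg$.
\item On the diagonal, $\Theta$ restricts to the morphism for one leg.
\item Over $B^I_{\circ\circ}$, we have $\Fr_i\circ\Theta=\Theta\circ\varphi_i$ as morphisms over $(\Hk^I)^\Diamond$, where $\varphi_i(\zeta,g)=(\varphi_i\zeta,g)$.
\end{enumerate}
\end{prop*}

\begin{proof}
Pullback by $\tau$ takes the cover for $\zeta$ to the cover for $\varphi\zeta$, and it fixes $g$ and $\sP_0$. Therefore
\[
{}^\tau\sP(\zeta,g)=\sP(\varphi\zeta,g).
\]
These two covers agree away from $\Gamma_\zeta$, so the identity maps on both charts give an isomorphism $\phi$ from $\sP(\zeta,g)$ to $\sP(\varphi\zeta,g)$ away from $\Gamma_\zeta$. On the neighborhood $\Oin_\zeta\cap\Oout_{\varphi\zeta}$ of $\Gamma_\zeta$, the source is the trivial bundle, the target is $\sP_0$, and $\phi$ equals $g$. Hence $\phi$ is a modification at $\Gamma_\zeta$, with the same image in $\Hk^I$ as $g$.

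Define $\psi$ along $nv$ using the trivialization on $\Oin_\zeta$, and along the rest of $N$ using $\psi_0$. In these trivializations $\phi$ is the identity. By \ref{ss:gaga}, we obtain an $R$-point of $\Sht^I$, functorially in $S$.

An element $\kappa$ of $\ul K(S)$ is a $\tau$-invariant section of $G$ over $\bD_S$ that is trivial modulo $z^n$. Taking $\kappa$ on $\Oin_\zeta$ and the identity on $\Oout_\zeta$ gives an isomorphism $\sP(\zeta,g\kappa)\cong\sP(\zeta,g)$. It respects $\phi$ and $\psi$, and it is compatible with products in $\ul K(S)$. So our morphism descends to $\cM^I_K$.

Properties a) and b) hold by construction. For c), the covers for $\zeta$ and $\varphi_i\zeta$ agree away from $\Gamma_{\zeta_i}$, while the covers for $\varphi_i\zeta$ and $\varphi\zeta$ agree away from the other legs. Thus the factorization of $\phi$ in \ref{ss:xue} is
\[
\sP(\zeta,g)\dra\sP(\varphi_i\zeta,g)\dra\sP(\varphi\zeta,g),
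\]
and $\Fr_i$ sends it to $\sP(\varphi_i\zeta,g)\dra\sP(\varphi\zeta,g)\dra\sP(\varphi\varphi_i\zeta,g)$. Every arrow is the identity on both charts, so this is $\Theta(\varphi_i\zeta,g)$. On both sides, the completed modification at the $i$-th leg is replaced by its pullback under $\tau$, and the others are unchanged.
\end{proof}

\section{Local-global compatibility}\label{s:compatibility}
In this section, we pull back cohomology classes along $\Theta$. A connectedness argument shows that the resulting map is equivariant for $W_{F_v}^I$, and both theorems follow.

\subsection{}\label{ss:theta}
Let $Z$ be an affine scheme that is \'etale over $U^I$. Then $Z_\circ=Z^\Diamond\times_{(U^I)^\Diamond}B^I_\circ$ is \'etale over $(\Div)^I$. Since $\Theta$ lies over $(\Hk^I)^\Diamond$, Proposition \ref{ss:satake} identifies the pullback of $\cF_V\otimes\Lambda$ along $\Theta$ with $\cS^\loc_V$. Using (\ref{eqn:rho}), we get maps
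\[
H^0\big((\Sht^I/\Xi)|_Z,\cF_V\otimes\Lambda\big)\xrightarrow{\ \Theta^*\ }H^0(\cM^I_K|_{Z_\circ},\cS^\loc_V)\xrightarrow{\ \rho\ }\cL_V(Z_\circ).
\]
As $Z$ varies, they define a map of sheaves on $B^I_\circ$ from the pullback of $R^0\fp_*(\cF_V\otimes\Lambda)$ to the pullback of $\cL_V$. Precompose with reduction modulo $\ell^m$ and with the map $\fp_!\to\fp_*$ that forgets supports. The result is a map
\[
\vartheta_V:(\cH_V/\ell^m)|_{B^I_\circ}\longrightarrow\cL_V|_{B^I_\circ}.
\]
Its stalk at the diagonal $\bC_v$-point gives a map $\theta_V:H_V\to L_V$.

\begin{lem*}\hfill
\begin{enumerate}[a)]
\item For $f$ in $H_\one$, the function $\theta_\one(f)$ is $g\mapsto f(yg)\bmod\ell^m$.
\item We have $\theta_V\circ x=x\circ\theta_\one$ and $\theta_\one\circ\xi=\xi\circ\theta_V$.
\item Over $B^I_{\circ\circ}$, the map $\vartheta_V$ carries $\mathsf{F}_i$ to the descent datum $\varphi_i^*\cL_V\cong\cL_V$.
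\end{enumerate}
\end{lem*}

\begin{proof}
Part a) follows from Proposition \ref{ss:clutch}.a) and the last sentence of \ref{ss:M}.

Forgetting supports, $\Theta^*$, and $\rho$ all commute with restriction to the diagonal. For $\Theta^*$, this is Proposition \ref{ss:clutch}.b) together with Proposition \ref{ss:satake}.b). Hence $\theta_V=\theta_{V_\Delta}$. For one leg, the three maps are natural for $\wh G$-linear maps by Proposition \ref{ss:satake}.a), which gives b).

For c), take a local section of $\cH_V$, and let $u$ be the class obtained by forgetting supports. By \ref{ss:xue}, applying $\mathsf{F}_i$ replaces $u$ with $\Fr_i^*u$. Proposition \ref{ss:clutch}.c) gives $\Theta^*\Fr_i^*u=\varphi_i^*\Theta^*u$, provided that the two implicit isomorphisms of coefficient sheaves agree. They do, by Proposition \ref{ss:satake}.a) and c): each is the canonical Frobenius isomorphism on the $i$-th factor of $\boxtimes_i\cS_{V_i}$ and the identity on the other factors. Finally, $\rho$ commutes with $\varphi_i^*$, because $\varphi_i$ is an automorphism over $(\Div)^I$.
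\end{proof}

\subsection{}\label{ss:connected}
Part b) above concerns the diagonal, while part c) concerns the locus of disjoint legs. To pass between them, we use the following lemma.

\begin{lem*}
For any open subgroup $J$ of the inertia group of $F_v$, the quotient $\wt B^I_\circ/J^I$ is connected.
\end{lem*}

\begin{proof}
We have $\wt B/J=\Spd k(\!(t)\!)$ for a finite extension $k(\!(t)\!)$ of $k(\!(z)\!)$. Fix $i_0$ in $I$. Then $\wt B^I/J^I$ is the diamond of the rigid space
\[
\{(t_i)_{i\neq i_0}\mid0<|t_i|<1\}
\]
over $k(\!(t_{i_0})\!)$, which is smooth and connected. The complement of $\wt B^I_\circ/J^I$ is the union of the hypersurfaces $z(t_i)=z(t_{i'})^{q^d}$, where $i\neq i'$ and $d$ is a positive multiple of $\deg v$. This union is locally finite, so it is a nowhere dense closed analytic subset. Removing such a subset from a connected normal rigid space leaves it connected, since idempotents extend across it by the Riemann extension theorem \cite[Corollary 2.7]{Han17}.
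\end{proof}

\subsection{}\label{ss:equivariance}
We can now compare the global and local Weil group actions.

\begin{prop*}
For all $s$ in $\wt H_V$ and $\gamma_\bullet$ in $W_{F_v}^I$, we have
\[
\theta_V((\gamma_\bullet s)|_\Delta)=\gamma_\bullet\,\theta_V(s|_\Delta).
\]
\end{prop*}

\begin{proof}
The embedding $\ov F\to\bC_v$ gives a map $\wt B^I\to(\ov\eta^I)^\Diamond$ that is equivariant for the twisted actions of $W_{F_v}^I$. Pull $s$ back along this map, and apply $\vartheta_V$. Because $\cL_V$ is constant on $\wt B^I$, we obtain a locally constant function
\[
\vartheta_V(s):|\wt B^I_\circ|\to L_V.
\]
Its value at the diagonal point is $l=\theta_V(s|_\Delta)$.

We claim that $\vartheta_V(s)$ is constant. Modulo $\ell^m$, the section $s$ is a section of an \'etale sheaf, so it is defined over a finite stage of the limit $\ov\eta^I$. Also, $L_V$ is a smooth representation. Hence there is an open subgroup $J$ of inertia such that $J^I$ fixes both $s\bmod\ell^m$ and $l$. Since $\vartheta_V$ is defined over $B^I_\circ$, the locus where $\vartheta_V(s)=l$ is stable under $J^I$. It is open, closed, and nonempty, so Lemma \ref{ss:connected} proves the claim.

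The claim applies equally to $\gamma_\bullet s$. It therefore suffices to show that the sections $\vartheta_V(\gamma_\bullet s)$ and $\gamma_\bullet\vartheta_V(s)$ agree over $\wt B^I_{\circ\circ}$, which is nonempty and stable under $W_{F_v}^I$. On sections of either sheaf, $\gamma_\bullet$ acts by pullback along the twisted action, followed by the appropriate powers of the partial Frobenius isomorphisms. These isomorphisms are the $\mathsf{F}_i$ for $\cH_V$ and the descent data for $\cL_V$. They correspond under $\vartheta_V$ by Lemma \ref{ss:theta}.c).
\end{proof}

\subsection{}
The comparison of excursion operators is now a computation.

\begin{proof}[Proof of Theorem B]
Abbreviate the two operators to $S$ and $\fz$, and let $f$ be in $H_\one$. By Theorem \ref{ss:xue}, after multiplying $f$ by a power of $\ell$ we can write $x(f)=s|_\Delta$ for some $s$ in $\wt H_V$. Then $Sf=\xi((\gamma_\bullet s)|_\Delta)$ lies in $H_\one$. For any choice of $m$ and $y$, Lemma \ref{ss:theta}.b), Proposition \ref{ss:equivariance}, and (\ref{eqn:localexcursion}) give
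\[
\theta_\one(Sf)=\xi\,\theta_V((\gamma_\bullet s)|_\Delta)=\xi\gamma_\bullet\,\theta_V(x(f))=\xi\gamma_\bullet x\,\theta_\one(f)=\fz\,\theta_\one(f).
\]
By Lemma \ref{ss:theta}.a), the map $\theta_\one$ commutes with the Hecke algebra $C_c(K\backslash G(F_v)/K,\cO_E)$, so the right-hand side equals $\theta_\one(\fz f)$. Evaluating at $1\in G(F_v)$ yields
\[
(Sf)(y)\equiv(\fz f)(y)\pmod{\ell^m}.
\]
As $m$ and $y$ are arbitrary, we conclude that $Sf=\fz f$.
\end{proof}

\subsection{}
Finally, we deduce Theorem A. As in \cite{LH23}, a \emph{cuspidal automorphic representation} means an irreducible summand $\Pi$ of $C^\infty_{\mathrm{cusp}}(G(F)\Xi\backslash G(\bA_F),\Qlb)$, for some $\Xi$, that is contained in one generalized eigenspace of the global excursion operators. The parameter $\sigma=\GLC_G(\Pi)$ is characterized by the property that the eigenvalue of $S_{I,V,x,\xi,\gamma_\bullet}$ is $\xi(\sigma(\gamma_\bullet)x)$ \cite[Th\'eor\`eme 12.3]{Laf18}.

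\begin{proof}[Proof of Theorem A]
Take $N$ large enough that $\Pi$ contains a nonzero vector $f$ of level $N$. We may view $f$ as an element of $C_c(\Bun_{G,N}(\Fq)/\Xi,\Qlb)$ \cite[\S12]{Laf18}. Set $\sigma_v=\LLC_{G_{F_v}}(\Pi_v)$. For any excursion datum with $\gamma_\bullet$ in $W_{F_v}^I$, Theorem B and Theorem \ref{ss:FS}.b) give
\[
S_{I,V,x,\xi,\gamma_\bullet}f=\fz_{I,V,x,\xi,\gamma_\bullet}f=\xi(\sigma_v(\gamma_\bullet)x)\,f.
\]
Hence $\xi(\sigma(\gamma_\bullet)x)=\xi(\sigma_v(\gamma_\bullet)x)$ for all such data. By \ref{ss:data}, the semisimplification of $\sigma|_{W_{F_v}}$ is conjugate to $\sigma_v$.
\end{proof}

\end{document}
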